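\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sA}{{\sf A}}
\newcommand{\sK}{{\sf K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dv}[1]{\CC\langle #1\rangle}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Algebraic solutions to Laplacian growth, quadrature domains
and chains of shears}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all algebraic curves that remain algebraic under Laplacian
growth in the plane. If the moving boundary lies on an irreducible algebraic
curve for uncountably many values of time, then the fluid fills a quadrature
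domain at all times. In particular, algebraic solutions of the
Polubarinova--Galin equation are rational, and rational lemniscates other than
circles are destroyed by the flow, as was suggested by Khavinson,
Mineev-Weinstein, Putinar and Teodorescu. The proof rests on a property of
arbitrary moving real algebraic curves: the Schwarz function is a rational
function of $z$ and of its own time derivative. We also find all algebraic
solutions on a cylinder and in a homogeneous radial background.
\end{abstract}

\tableofcontents

\section{Introduction}

Laplacian growth, or Hele-Shaw flow without surface tension, goes back to
Polubarinova-Kochina \cite{PK} and Galin \cite{Galin}. A viscous fluid fills a
plane domain $\Omega_t$. Its pressure $p$ is harmonic away from finitely many
sources and constant on each boundary curve, and the boundary moves with normal
velocity $-\p_n p$. Let $S(z,t)$ be the Schwarz function of the boundary, that
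is, the holomorphic function equal to $\bar z$ on $\p\Omega_t$. Then the law of
motion takes the form \cite{H92}
\begin{equation}\label{LG}
\p_t S(z,t)=v(z,t),\qquad v=-4\,\p_z p ,
\end{equation}
where $v$ is meromorphic in $\Omega_t$.

A domain is called a \textit{quadrature domain} if its Schwarz function extends
to it as a meromorphic function. The boundary of such a domain lies on an
irreducible algebraic curve, and in the simply-connected case quadrature domains
are the images of the disk under rational conformal maps \cite{AS,G83}. It is
classical that Laplacian growth preserves this class \cite{R72,G84,EV,KMWZ}.
This gives many solutions whose boundaries are algebraic at all times.

Most algebraic ovals do not bound a quadrature domain on either side, and one may
ask whether any of them also stays algebraic. Khavinson, Mineev-Weinstein,
Putinar and Teodorescu \cite{KMPT} proved that a non-circular polynomial
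lemniscate does not remain a lemniscate; see also \cite{LT}. They left the case
of rational lemniscates open \cite[\S4]{KMPT}. Their proof uses the explicit
Green function of a lemniscate, and it does not exclude that the curve turns into
an algebraic curve of another kind. Solutions with branch points do exist
\cite{AMZ}, but in general they are known only through a nonlinear integral
equation.

In this paper we settle the question for all algebraic curves. \textit{If
$\p\Omega_t$ lies on an irreducible algebraic curve for uncountably many $t$,
then $\Omega_t$ is a quadrature domain for every $t$.} There is no restriction on
the degree, genus or complex singularities of the curve, on the connectivity of
the domain, or on the number and orders of the sources.

In Section 2 we study compositions of shears $(z,w)\mapsto(z,w+\varphi(z))$ and
$(z,w)\mapsto(z+\psi(w),w)$ with multi-valued algebraic functions
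$\varphi,\psi$. We prove that an alternating sequence of such maps is never
periodic. These maps arise because, by (\ref{LG}), the difference of two branches
of $S$ in the fluid does not depend on time.

In Section 3 we consider an arbitrary one-parameter family of real algebraic
curves. We show that $S$ is a rational function of $z$ and $\p_tS$, since
otherwise a finite Galois group would produce a periodic sequence of shears. The
finite group comes from a lemma on curves with a common differential. That lemma
is known in substance \cite{Ros,HI,Mo,Kr}, and we prove the version we need.

In Section 4 we apply this result to Laplacian growth. We deduce the statement
above, restate it in terms of conformal maps and harmonic moments, and answer the
question of \cite{KMPT}.

Section 5 deals with growth in the radial backgrounds $|z|^{2\alpha-2}$. For
$\alpha=0$, which is the flow on a cylinder, the algebraic solutions turn out to
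be the known logarithmic solutions with rational coefficients.

\section{Chains of shears}

We treat additive and multiplicative shears together. Let $\GG$ be either the
additive or the multiplicative group. Its operations are written as $x\oplus y$
and $x\ominus y$, and $[n]x$ stands for $nx$ or $x^n$ respectively. Only the
additive case is needed in Section 4.

Fix an algebraically closed field $\FF\supset\CC$. For
$x\in\FF\setminus\CC$ let $\sA(x)$ be the algebraic closure of $\CC(x)$ in $\FF$.
Let $\dv{x}$ be the field generated over $\CC$ by all solutions $u$ of the
equations $[n]u=x$, $n\ge1$. Thus
$$
\dv{x}=\CC(x)\quad\text{(additive case)},\qquad
\dv{x}=\bigcup_{n\ge1}\CC(x^{1/n})\quad\text{(multiplicative case)}.
$$
We say that $y\in\GG(\FF)$ is \textit{irrational over} $x$ if $y\in\sA(x)$ and
$[n]y\notin\dv{x}$ for all $n\geq1$. In the additive case this means that $y$ is
an algebraic function of $x$ which is not rational.

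A finite or infinite sequence $x_0,x_1,\ldots$ in $\GG(\FF)$ is called a
\textit{chain} if $x_0,x_1$ are algebraically independent over $\CC$ and, for
every interior index $i$,
\begin{equation}\label{chain}
x_{i+1}=x_{i-1}\oplus y_i,\qquad y_i\ \text{irrational over}\ x_i .
\end{equation}
Any two consecutive terms of a chain are algebraically independent. Hence a finite
chain read backwards is again a chain.

\subsection{Auxiliary lemmas}

Let $\sK$ be an algebraic closure of $\CC(s)$, where $s$ is a new variable. A
Laurent series in $\sK((\eps))$ will be called \textit{generic} if it lies in
$\sK[[\eps]]$ and its constant term is not in $\CC$. All embeddings of fields in
this section are the identity on $\CC$.

\begin{lemma}\label{conj}
If $y$ is irrational over $x$, then $\tau y\ominus y\notin\CC$ for some
automorphism $\tau$ of $\sA(x)$ over $\dv{x}$.
\end{lemma}

\begin{proof}
Let $n$ be the number of conjugates of $y$ over $\dv{x}$. Their $\oplus$-sum lies
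in $\dv{x}$. If the assertion were false, this sum would be $[n]y\oplus c$ with
$c\in\GG(\CC)$, and so $[n]y\in\dv{x}$.
\end{proof}

\begin{lemma}\label{hensel}
Let $\iota:\dv{x}\to\sK((\eps))$ be an embedding such that $\iota(x)$ is generic.
Then $\iota$ extends to $\sA(x)$, and any extension takes all elements of
$\sA(x)\setminus\CC$ to generic series.
\end{lemma}

\begin{proof}
Put $X=\iota(x)$ and let $\xi$ be its constant term. As $\xi$ is transcendental
over $\CC$, the field $\CC(X)$ lies in $\sK[[\eps]]$, and reduction modulo $\eps$
maps it isomorphically onto $\CC(\xi)$. A monic irreducible polynomial over
$\CC(X)$ therefore has separable reduction. By Hensel's lemma it splits over
$\sK[[\eps]]$. So the series algebraic over $\CC(X)$ form an algebraically closed
field contained in $\sK[[\eps]]$. This gives the extension. Reduction is
injective on that field, which gives the second assertion.
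\end{proof}

\begin{lemma}\label{unram}
Let $Q$ be an irreducible polynomial over $\dv{x}$. Suppose that $\iota Q$ splits
into linear factors over $\sK((\eps))$ for every embedding
$\iota:\dv{x}\to\CC((\eps))$ such that $\iota(x)=c+\eps$ with $c\in\GG(\CC)$. Then
$\deg Q=1$.
\end{lemma}

\begin{proof}
The coefficients of $Q$ lie in $\CC(u)$ for some $u$ with $[n]u=x$. At a point
$b\in\GG(\CC)$ of the $u$-line, $\eps=x-[n]b$ is a local parameter. Expansion in
$\eps$ embeds $\CC(u)$ in $\CC((\eps))$. This embedding extends to $\dv{x}$; in
the multiplicative case one uses a branch of $\log u$ near $b$. By assumption,
the Puiseux expansions of all roots of $Q$ at $b$ have integer exponents.

Thus the Riemann surface of $Q$ is unramified over $\CC$ in the additive case and
over $\CC^*$ in the multiplicative case. Its function field is then $\CC(u)$ or
$\CC(u^{1/m})$ respectively, so $Q$ has a root in $\dv{x}$.
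\end{proof}

\subsection{Absence of periodic chains}

We use the following standard fact. If a field $E$ of characteristic zero is
algebraically closed in an extension $F$, then $F$ and the algebraic closure
$\overline E$ are linearly disjoint over $E$. In that case irreducible
polynomials over $E$ stay irreducible over $F$. Also, any two embeddings of $F$
and $\overline E$ into a field that agree on $E$ combine to an embedding of
$F\overline E=F\otimes_E\overline E$.

\begin{theorem}\label{closed}
For any chain $x_0,\ldots,x_m$, the field $\dv{x_0}$ is algebraically closed in
the compositum $F_m=\dv{x_0}\dv{x_1}\cdots\dv{x_m}$.
\end{theorem}

\begin{proof}
We use induction on $m$. The field $F_1$ is a union of purely transcendental
extensions of $\dv{x_0}$, which settles the case $m=1$.

Suppose the theorem holds for all chains with last index at most $m$, and take a
chain $x_0,\ldots,x_{m+1}$. Applying the induction hypothesis to the reversed
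chains $x_i,\ldots,x_0$, we see that
\begin{equation}\label{disj}
F_i\ \text{and}\ \sA(x_i)\ \text{are linearly disjoint over}\ \dv{x_i},
\qquad 1\le i\le m .
\end{equation}
By (\ref{chain}) we also have $F_{i+1}\subset F_i\,\sA(x_i)$.

We claim that every embedding $\iota:\dv{x_0}\to\CC((\eps))$ with
$\iota(x_0)=c+\eps$, $c\in\GG(\CC)$, extends to an embedding of
$F_m\sA(x_m)$ in $\sK((\eps))$. Since $s$ is transcendental over $\CC((\eps))$,
we can extend $\iota$ to $F_1$ so that $\iota(x_1)=s$.

Suppose that $\iota$ is defined on $F_i$, where $1\le i\le m$, and that
$\iota(x_1),\ldots,\iota(x_i)$ are generic. By Lemma \ref{hensel}, the
restriction of $\iota$ to $\dv{x_i}$ has an extension $j$ to $\sA(x_i)$. Choose
$\tau$ for $y_i$ as in Lemma \ref{conj}. By (\ref{disj}), each of $j$ and $j\tau$
combines with $\iota$ to an embedding of $F_i\sA(x_i)$. The two images of
$x_{i+1}$ are
$$
\iota(x_{i-1})\oplus j(y_i)\qquad\text{and}\qquad
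\iota(x_{i-1})\oplus j(\tau y_i).
$$
Both lie in $\GG(\sK[[\eps]])$. Their $\ominus$-difference
$j(\tau y_i\ominus y_i)$ is generic by Lemma \ref{hensel}, so at least one of them
is generic. We keep the corresponding embedding and restrict it to $F_{i+1}$. The
step $i=m$ gives the embedding of $F_m\sA(x_m)$ that was claimed.

Now let $u\in F_{m+1}$ be algebraic over $\dv{x_0}$, with minimal polynomial $Q$.
By the induction hypothesis $Q$ is irreducible over $F_m$. It has a root in the
normal extension $F_m\sA(x_m)$ of $F_m$, so it splits there. By the claim, $Q$
satisfies the condition of Lemma \ref{unram}. Hence $u\in\dv{x_0}$.
\end{proof}

\begin{corollary}\label{period}
An infinite chain cannot be periodic.
\end{corollary}

\begin{proof}
If $x_n=x_0$ with $n\geq1$, then $x_{n+1}\ominus x_{n-1}\in F_{n+1}$ is
irrational over $x_0$. This contradicts Theorem \ref{closed}.
\end{proof}

\noindent
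{\bf Remark.} Irrationality is essential. The recursion
$x_{i+1}=x_{i-1}+(-1)^ix_i$ has period 12.

\section{Families of algebraic curves}

Let $k$ be the field of convergent Puiseux series in $t-t_0$. It is algebraically
closed and carries the derivation $d/dt$, whose field of constants is $\CC$. We
regard a family of curves depending on $t$ as a single curve over $k$. From now
on $\FF$ is an algebraic closure of $k(z)$, and $d$ denotes the differential over
$k$.

\subsection{Curves with a common differential}

Results of the following kind appear in differential algebra \cite{Ros,HI} and,
for holomorphic differentials, in the theory of translation surfaces \cite{Mo}.
The torsion argument at the end of the proof is close to \cite[\S8]{Kr}.

\begin{lemma}\label{core}
Let $\pi_i:X\to X_i$, $i=1,2$, be non-constant maps of irreducible smooth
projective curves over $k$. Suppose that $\pi_1^*\omega_1=\pi_2^*\omega_2=\omega$
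for some non-zero meromorphic differentials $\omega_i$ on $X_i$. Then some
non-constant rational function on $X$ is a pull-back from both $X_1$ and $X_2$.
\end{lemma}

\begin{proof}
The field $k$ is algebraically closed, has characteristic zero and has the
cardinality of the continuum. So it is isomorphic to $\CC$ as an abstract field,
and it suffices to prove the lemma for compact Riemann surfaces. The maps
$\pi_i^*$ on cohomology are injective morphisms of Hodge structures. Therefore
$$
H=\pi_1^*H^1(X_1,\QQ)\cap\pi_2^*H^1(X_2,\QQ)
$$
is a Hodge substructure of $H^1(X,\QQ)$, and $H^{1,0}$ consists of the
holomorphic differentials that are pull-backs from both curves.

Suppose first that $H\ne0$. If some $\eta\in H^{1,0}$ is not a constant multiple
of $\omega$, take the function $\eta/\omega$. Otherwise $H^{1,0}=\CC\omega$. Then
$H$ has a basis $e_1,e_2$, and $[\omega]=ae_1+be_2$ with $a,b$ linearly
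independent over $\mathbb R$. All periods of $\omega_1$ and $\omega_2$ lie in
$\QQ a+\QQ b$, hence in one lattice $\Lambda$. Take the function
$\wp_\Lambda(\int_{x_0}^x\omega)$.

Now suppose that $H=0$. If $\omega$ has no residues, then neither do the
$\omega_i$. The class of $\omega$ in $H^1(X,\CC)$ lies in $H\otimes\CC=0$. So both
$\omega_i$ are exact, and we take a primitive of $\omega$.

If $\omega$ has a non-zero residue, choose a $\QQ$-linear map $\lambda:\CC\to\QQ$
such that the divisors
$$
D_i=\sum_{y\in X_i}\lambda(\res_y\omega_i)\,y
$$
are non-zero and have integer coefficients. They have degree zero. Under
pull-back a residue is multiplied by the ramification index, so
$\pi_1^*D_1=\pi_2^*D_2=:D$. The class of $D$ lies in
$\pi_1^*{\rm Jac}(X_1)\cap\pi_2^*{\rm Jac}(X_2)$, which is finite because $H=0$.
Thus a multiple of $D$ is principal. Pushing forward, we find $M\ge1$ and
functions $h_i$ on $X_i$ with divisors $MD_i$. Their pull-backs are non-constant
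and proportional.
\end{proof}

\subsection{The velocity differential}

For $x\in\FF\setminus k$ let $\p^x$ be the unique derivation of $\FF$ that extends
$d/dt$ and kills $x$. It is the time derivative at fixed $x$. We have
\begin{equation}\label{ker}
\ker\p^x=\sA(x).
\end{equation}
Indeed, if $\p^xy=0$, then $\p^x$ kills the coefficients of the monic minimal
polynomial of $y$ over $k(x)$. A reduced fraction in $k(x)$ with monic
denominator is killed by $\p^x$ only if its coefficients are constant. The
opposite inclusion is clear.

For $y\in\GG(\FF)$ put
$$
\omega(x,y)=\p^xy\;dx\quad\text{(additive case)},\qquad
\omega(x,y)=\frac{\p^xy}{y}\,\frac{dx}{x}\quad\text{(multiplicative case)}.
$$
For any automorphism $g$ of $\FF$ over $k$ the definition gives
\begin{equation}\label{prop}
\omega(x,y\ominus y')=\omega(x,y)-\omega(x,y'),\qquad
g\,\omega(x,y)=\omega(gx,gy).
\end{equation}
If $x,y\notin k$, then also
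\begin{equation}\label{skew}
\omega(y,x)=-\omega(x,y).
\end{equation}
To see this, let $P(x,y)=0$ be the irreducible relation over $k$. Then
$P_y\,\p^xy=-P_t=P_x\,\p^yx$ and $P_x\,dx+P_y\,dy=0$.

\begin{theorem}\label{alt}
Let $z,w\in\FF\setminus k$ and $\omega=\omega(z,w)\neq0$. Put
$K_1=k(z,\omega/dz)$ and $K_2=k(w,\omega/dw)$. Then for some $N\ge1$
\begin{equation}\label{either}
[N]w\in K_1\dv{z}\qquad\text{or}\qquad [N]z\in K_2\dv{w}.
\end{equation}
In the additive case this means that $w\in k(z,\p^zw)$ or $z\in k(w,\p^wz)$.
\end{theorem}

\begin{proof}
The fields $K_1,K_2$ lie in $K=k(z,w)$, and $\omega$ is a differential of each of
them. By Lemma \ref{core}, the field $K_0=K_1\cap K_2$ contains some $h\notin k$.
Then $\omega/dh\in K_0$ as well. Hence every automorphism of $\FF$ over $K_0$
preserves $\omega$. It also acts with finite order on the Galois closure $L$ of
the finite extension $K/K_0$.

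Let $\alpha$ be an automorphism of $\FF$ over $K_1\dv{z}$, and put
$\varphi_\alpha=\alpha w\ominus w$. By (\ref{prop}),
$$
\omega(z,\varphi_\alpha)=\alpha\omega-\omega=0,
$$
so $\varphi_\alpha\in\sA(z)$ by (\ref{ker}). Suppose that
$[n]\varphi_\alpha\in\dv{z}$ for some $n\ge1$. Then $\alpha$ fixes
$[n]\varphi_\alpha$, and
$$
\alpha^j([n]w)=[n]w\oplus[jn]\varphi_\alpha ,\qquad j\ge1.
$$
Since $\alpha$ has finite order on $L$, the element $\varphi_\alpha$ is torsion.
There are only finitely many different $\varphi_\alpha$. If all of them are
torsion, then some $[N]w$ is fixed by every $\alpha$, and the first inclusion in
(\ref{either}) holds.

Assume that both inclusions fail for every $N$. We have just shown that there is
then an automorphism $\alpha$ over $K_1$ such that $\varphi=\alpha w\ominus w$ is
irrational over $z$. By (\ref{skew}), the same argument gives an automorphism
$\beta$ over $K_2$ such that $\psi=\beta z\ominus z$ is irrational over $w$. Put
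$$
\rho=\beta\alpha,\qquad x_{2j}=\rho^jz,\qquad x_{2j+1}=\rho^jw,\qquad j\geq0.
$$
Since $\omega\ne0$, the elements $x_0=z$ and $x_1=w$ are algebraically
independent over $\CC$ by (\ref{ker}). From $\alpha z=z$ and $\beta w=w$ we get
$$
x_2\ominus x_0=\psi,\qquad x_3\ominus x_1=\beta\varphi .
$$
The first element is irrational over $x_1$, and the second is irrational over
$\beta z=x_2$. Applying powers of $\rho$, we see that $(x_i)$ is a chain. It is
periodic because $\rho$ has finite order on $L$. This contradicts Corollary
\ref{period}.
\end{proof}

\noindent
{\bf Remark.} For complex curves one of the two inclusions can fail, as the
additive example $w=t+\sqrt z$ shows. For real curves they are equivalent.

\subsection{Real curves}

Let $\gamma_t\subset\CC$ be a regular analytic arc or Jordan curve that depends
real-analytically on $t$ in an open interval $I$. Its Schwarz function $S(z,t)$ is
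holomorphic in both variables near the set $\{(z,t):z\in\gamma_t,\ t\in I\}$. We
call $\gamma_t$ \textit{algebraic of degree at most} $m$ if $P(z,\bar z)=0$ on
$\gamma_t$ for some non-zero polynomial $P$ of degree at most $m$. By analyticity
it is enough to check this on a subarc.

We say that the family is \textit{persistently algebraic at} $t_0\in I$ if
$\gamma_{t_\nu}$ is algebraic of bounded degree along some sequence
$t_\nu\to t_0$, $t_\nu\ne t_0$. If $\gamma_t$ is algebraic for uncountably many
$t$, then such a point $t_0$ exists, since one degree bound holds uncountably
often.

\begin{theorem}\label{real}
Let the family be persistently algebraic at $t_0$, and let $\p_tS\not\equiv0$.
Consider $S$ as a germ at $(z_0,t_0)$, where $z_0\in\gamma_{t_0}$, $z_0\neq0$.
Then $S$ is algebraic over $k(z)$, and
\begin{itemize}
\item[\rm(a)] $S\in k(z,\p_tS)$;
\item[\rm(b)] $S^N\in k(z^{1/n},\p_tS/S)$ for some integers $n,N\ge1$.
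\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathcal M$ be the field of meromorphic germs in the variables $z-z_0$ and
$\theta=(t-t_0)^{1/l}$, with $l$ arbitrary. The constants of $\p_z$ in
$\mathcal M$ form the field $k$. For a suitable $m$, the Wronskian with respect to
$z$ of the functions $z^iS^j$, $i+j\le m$, vanishes identically in $z$ at every
$t=t_\nu$ close to $t_0$. Hence it is zero, and these functions are linearly
dependent over $k$. So $S$ is algebraic over $k(z)$.

We take $\FF$ inside an algebraic closure of $\mathcal M$ and put $w=S$. Then
$\p^zw=\p_tS\ne0$. Also $w\notin k$, since $|\p_zS|=1$ on the curve.

The map $(z,\theta)\mapsto(\overline{S(z,t)},\bar\theta)$ is an antiholomorphic
involution fixing $(z_0,0)$. Therefore
$$
F^*(z,\theta)=\overline{F\bigl(\overline{S(z,t)},\bar\theta\,\bigr)}
$$
defines an automorphism of $\mathcal M$. It interchanges $z$ and $w$, preserves
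$k$ and $\CC$, and commutes with $d/dt$ on $k$. Hence on $k(z,w)$ it conjugates
$\p^z$ to $\p^w$, and so it interchanges $K_1$ and $K_2$. Any extension of it from
$k(z,w)$ to $\FF$ interchanges $\dv{z}$ and $\dv{w}$.

The two inclusions in (\ref{either}) are thus equivalent, and the first one holds.
The additive case gives (a), and the multiplicative case gives (b).
\end{proof}

\section{Laplacian growth}

\subsection{Classification of algebraic solutions}

By a \textit{solution} on an open interval $I$ we mean the following data.
\begin{itemize}
\item A continuous family of domains $\Omega_t$ in the Riemann sphere, bounded by
disjoint analytic Jordan curves $\gamma_t^1,\ldots,\gamma_t^r\subset\CC$ that
depend analytically on $t\in I$.
\item A finite set $A$ of sources, contained in every $\Omega_t$. It may include
$\infty$.
\item A pressure $p$, harmonic in $\Omega_t\setminus A$ and constant on each
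$\gamma_t^j$, such that the boundary has normal velocity $-\p_np$. The function
$v=-4\p_zp$ is analytic in $(z,t)$ up to the boundary, has at most poles of
bounded order on $A$, and is not identically zero.
\end{itemize}
Sinks, multipoles and time-dependent strengths are allowed. This is the usual
analytic class, in which local solutions are obtained from the
Cauchy--Kovalevskaya theorem; see \cite{RW}.

Let $S_j$ be the Schwarz function of $\gamma_t^j$. A boundary point moving with
velocity $\dot z=-2\overline{\p_zp}$ moves along the normal, so
$\p_zS_j\,\dot z=-\overline{\dot z}$. Differentiating $\bar z=S_j(z,t)$, we get
$\p_tS_j=2\overline{\dot z}=v$. This is equation (\ref{LG}), with the same
function $v$ for all $j$.

\begin{theorem}\label{main}
For any solution the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] for uncountably many $t\in I$ there is an irreducible polynomial
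$P\in\CC[z,w]$, depending on $t$, such that $P(z,\bar z)=0$ on $\p\Omega_t$;
\item[\rm(ii)] $\Omega_t$ is a quadrature domain for some $t\in I$;
\item[\rm(iii)] $\Omega_t$ is a quadrature domain for all $t\in I$.
\end{itemize}
If $r=1$, condition {\rm(i)} says only that $\p\Omega_t$ contains an algebraic arc
for uncountably many $t$.
\end{theorem}

\begin{proof}
The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i) are classical. For
$t',t''$ near any given time, all the differences $S_j(z,t'')-S_j(z,t')$ are equal
to $\int_{t'}^{t''}v\,dt$. This function is meromorphic in a neighbourhood of both
closed domains. So the set of times at which $\Omega_t$ is a quadrature domain is
open and closed in $I$. For a quadrature domain, $z$ and $S$ extend
meromorphically to the Schottky double and therefore satisfy an irreducible
polynomial relation \cite{G83}.

Assume (i). Choose distinct times $t_\nu\to t_0\in I$ at which the polynomials in
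(i) have bounded degree, and choose a non-zero base point on each
$\gamma_{t_0}^j$. By Theorem \ref{real}, each $S_j$ satisfies an equation
$P_j(z,S_j)=0$ with $P_j\in k[z,w]$ irreducible.

All $P_j$ are proportional. Otherwise, for some $j$, the ideal generated by $P_1$
and $P_j$ would contain a non-zero polynomial $q\in k[z]$. For large $\nu$ we can
put $t=t_\nu$ in this relation, and $q$ remains non-zero. The irreducible
polynomial of $\p\Omega_{t_\nu}$ divides the specializations of both $P_1$ and
$P_j$, so it divides that of $q$. This is impossible, because it involves $w$.

Consequently $S_1\mapsto S_j$ defines an isomorphism $k(z,S_1)\to k(z,S_j)$ over
$k(z)$. It commutes with $\p_t$, since a derivation extends uniquely to an
algebraic extension. By Theorem \ref{real}(a), there are polynomials $a,b$ in two
variables over $k$, independent of $j$, such that
\begin{equation}\label{ab}
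S_j=\frac{a(z,\p_tS_j)}{b(z,\p_tS_j)}=\frac{a(z,v)}{b(z,v)},\qquad j=1,\ldots,r .
\end{equation}
Fix $t>t_0$ so close to $t_0$ that the coefficients converge, the identities
(\ref{ab}) hold, and the denominator does not vanish identically in $z$. The right
hand side is then meromorphic in a neighbourhood of $\overline{\Omega}_t$. It
equals $\bar z$ on an arc of each boundary curve, hence on the whole boundary.
This proves (ii).
\end{proof}

\noindent
{\bf Remark.} Irreducibility in (i) cannot be dropped when $r>1$. The annuli
$1+t<|z|^2<2+t$ form a solution with $v=1/z$, and they are not quadrature domains.

\medskip\noindent
{\bf Remark.} A solution that does not consist of quadrature domains can be
algebraic at an exceptional time, since the initial curve may be any smooth
algebraic oval. The proof shows that a compact subinterval of $I$ contains only
finitely many exceptional times of each degree. We do not decide whether there can
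be more than one exceptional time.

\subsection{Conformal maps, moments and lemniscates}

Let $\Omega_t$ be simply-connected, and let $f(\zeta,t)$ map the unit disk, or its
exterior, conformally onto $\Omega_t$. Put $f^*(\zeta)=\overline{f(1/\bar\zeta)}$.
Since $f^*=S\circ f$, the domain is a quadrature domain exactly when $f$ is
rational. For a single point source and the usual normalization of $f$, the law of
motion is the Polubarinova--Galin equation
$$
{\rm Re}\,\bigl(\p_tf\;\overline{\zeta\,\p_\zeta f}\bigr)={\rm const},
\qquad|\zeta|=1 .
$$

\begin{corollary}\label{maps}
If $f(\zeta,t)$ is an algebraic function of $\zeta$ for uncountably many $t$, then
it is a rational function of $\zeta$ for all $t$.
\end{corollary}

\begin{proof}
If $f$ is algebraic, then $f$ and $f^*$ satisfy a polynomial relation, so the
boundary is algebraic. Apply Theorem \ref{main}.
\end{proof}

For example, suppose that the initial boundary is an oval of an irreducible curve
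of positive genus, such as $x^4+y^4=1$. It has no rational parametrization. So
$\p\Omega_t$ contains no algebraic arc for all but countably many $t$, whichever
side the fluid is on and wherever the sources are placed.

Suppose next that $A=\{\infty\}$ is a simple sink and that
$0\notin\overline\Omega_t$. The harmonic moments
$$
t_l=\frac1{2\pi il}\oint_{\gamma_t}z^{-l}\,\bar z\,dz,\qquad l\ge1,
$$
where $\gamma_t=\p\Omega_t$ is oriented counterclockwise, are conserved. They are
the higher times of the dispersionless Toda hierarchy \cite{R72,MWZ}.

\begin{corollary}\label{moments}
The curves $\gamma_t$ are algebraic for uncountably many $t$ if and only if
$S_+(z)=\sum_{l\ge1}l\,t_lz^{l-1}$ is a rational function.
\end{corollary}

\begin{proof}
The Cauchy integral gives $S=S_++S_-$, where $S_+$ is holomorphic inside
$\gamma_t$ and $S_-$ is holomorphic in $\Omega_t$. So $S$ is meromorphic in
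$\Omega_t$ exactly when $S_+$ is rational.
\end{proof}

The next statement holds for any set of sources. It covers the rational
lemniscates of \cite[\S4]{KMPT}, whose zeros lie on one side of the curve and
whose poles lie on the other.

\begin{corollary}\label{lemn}
Let $\Omega_t$ be a simply-connected solution. Suppose that for uncountably many
$t$ there is a non-constant rational function $R_t$ such that $|R_t|=1$ on
$\p\Omega_t$ and $R_t$ has no poles, or no zeros, in $\Omega_t$. Then all the
curves $\p\Omega_t$ are circles.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, the conformal map $f$ of the unit disk onto $\Omega_t$ is
rational. Take one of the given times. Replacing $R_t$ by $1/R_t$ if necessary, we
have $|R_t|<1$ in $\Omega_t$. Then $R_t\circ f$ is a finite Blaschke product, so
$|R_t\circ f|>1$ for $|\zeta|>1$. Hence each point of $\Omega_t$ has exactly one
preimage under $f$, and $f$ is a M\"obius map.

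Thus the curvature of $\p\Omega_t$ is constant along the curve for uncountably
many $t$. By analyticity this holds for all $t$.
\end{proof}

\section{Growth in a symmetric background}

Laplacian growth remains integrable when area is measured with a background
density $\sigma$ \cite{Z01}. Let $\Omega_t\ni\infty$ be the exterior of an
analytic family of Jordan curves $\gamma_t$ surrounding the origin. Let
$z=f(\zeta,t)$ be the conformal map of $|\zeta|>1$ onto $\Omega_t$ with
$f(\infty)=\infty$ and $f'(\infty)>0$. For $\sigma=|z|^{2\alpha-2}$ with real
$\alpha$, and $p=-\frac12\log|\zeta|$, the law $\sigma V_n=-\p_np$ for the normal
velocity $V_n$ becomes
\begin{equation}\label{weighted}
(zS)^{\alpha}\,\frac{\p_tS}{S}=zv,\qquad v=\p_z\log\zeta(z,t).
\end{equation}
The function $zv$ is holomorphic and non-zero on $\overline\Omega_t$, including at
infinity.

We will use one observation twice. The function $z^{1/n}$ is meromorphic on the
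cyclic $n$-sheeted covering of $\overline\Omega_t$ branched at infinity, and this
covering has connected boundary. Suppose that a meromorphic function on the
covering agrees, along a boundary arc, with a real-analytic function on
$\gamma_t$. Then it agrees with that function along the whole boundary. It is
therefore invariant under deck transformations and descends to $\Omega_t$.

\subsection{The cylinder}

For $\alpha=0$ the coordinate $\log z$ turns (\ref{weighted}) into Laplacian
growth in a channel with periodic boundary conditions \cite{Z12}.

\begin{theorem}\label{cyl}
Let $\alpha=0$. The curves $\gamma_t$ are algebraic for uncountably many $t$ if
and only if, for some $t$ and then for all $t$,
\begin{equation}\label{logs}
f(\zeta,t)=c\,\zeta\prod_{j=1}^m\Bigl(1-\frac{a_j}{\zeta}\Bigr)^{\kappa_j},
\qquad c>0,\quad 0<|a_j|<1,\quad \kappa_j\in\QQ .
\end{equation}
\end{theorem}

\begin{proof}
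The function $f/\zeta$ has no zeros or poles in $|\zeta|\ge1$. So (\ref{logs})
holds exactly when some power $f^N$ is rational. Since $f^*=S\circ f$, this means
that $S^N$ is meromorphic in $\Omega_t$. By (\ref{weighted}), $\p_t\log S=zv$ is
holomorphic on $\overline\Omega_t$. Hence this property holds either for all $t$
or for none. When it holds, the curves are algebraic.

Conversely, suppose that the curves are algebraic for uncountably many $t$. By
Theorem \ref{real}(b), for some $t$ a power $S^N$ is a rational function of
$z^{1/n}$ and $zv$. It equals $\bar z^N$ on a boundary arc. By the observation
above it is meromorphic in $\Omega_t$.
\end{proof}

The logarithms of the maps (\ref{logs}) are the finger solutions of
\cite{ST,H86,MD} with rational coefficients.

\subsection{Powers of the radius}

\begin{theorem}\label{power}
Let $\alpha\ne0$. If $\alpha$ is rational, the curves $\gamma_t$ are algebraic for
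uncountably many $t$ if and only if $(f/\zeta)^\alpha$ is a rational function of
$\zeta$, for some $t$ and then for all $t$. If $\alpha$ is irrational, they are
algebraic for uncountably many $t$ if and only if they are circles centred at the
origin.
\end{theorem}

\begin{proof}
The function $g=(f/\zeta)^\alpha$ is holomorphic and non-zero in $|\zeta|\ge1$,
and $gg^*=(zS)^\alpha\circ f$. So $g$ is rational exactly when $(zS)^\alpha$ is
meromorphic in $\Omega_t$. Since $\p_t(zS)^\alpha=\alpha zv$, this holds either
for all $t$ or for none. The ``if'' statements are now clear. Suppose from here on
that the curves are algebraic for uncountably many $t$.

Let $\alpha$ be rational. In the local coordinate $Z=z^\alpha$, small arcs of the
curves are still algebraic for uncountably many $t$. Their Schwarz function is
$S^\alpha$, and its time derivative is $\alpha zv/Z$. By Theorem \ref{real}(a),
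for some $t$ the function $(zS)^\alpha$ is rational in $z^\alpha$ and $zv$. It
equals $|z|^{2\alpha}$ on a boundary arc, so it is meromorphic in $\Omega_t$.

Let $\alpha$ be irrational. By the first assertion of Theorem \ref{real}, there is
an interval of times for which both $S$ and $\p_tS$ are algebraic functions of
$z$. Fix such a time, and write (\ref{weighted}) as
\begin{equation}\label{irr}
(zS)^\alpha=zv\,S/\p_tS .
\end{equation}
Let $\tilde S$ be a continuation of $S$ along a loop in $\Omega_t$. Since $v$ is
single-valued, (\ref{irr}) shows that $(\tilde S/S)^\alpha$ is algebraic. An
irrational power of a non-constant algebraic function is not algebraic, so
$\tilde S/S$ is constant. These constants form a finite group. Hence some power
$(zS)^N$ is meromorphic in $\Omega_t$.

This power has no zeros or poles, because the right hand side of (\ref{irr}) has
rational order at every point. It is real on $\gamma_t$, and is therefore
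constant. Thus $|z|$ is constant on $\gamma_t$ for an interval of times, and by
analyticity for all times.
\end{proof}

\noindent
{\bf Remark.} For $\alpha>0$, the domains with rational $(f/\zeta)^\alpha$ are
power-weighted quadrature domains in the sense of Graven and Makarov \cite{GM}.

\end{document}
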